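\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\tv}{\rightarrow\infty}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\NB}{\operatorname{NB}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\mathsf{O}}
\newcommand{\tY}{\mathsf{Y}}
\newcommand{\aaa}{\textit a$)$}
\newcommand{\bb}{\textit b$)$}
\newcommand{\ccc}{\textit c$)$}

\title[Breadth-first samples of preferential attachment graphs]
{Local Degree Distribution in Breadth-First Samples of Preferential
Attachment Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
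\keywords{Scale free, preferential attachment, breadth-first search,
sampling bias, killed branching random walk}
\subjclass[2020]{05C80, 60J80}

\begin{document}

\begin{abstract}
We determine the degree distribution seen by a breadth-first search in the
preferential attachment graph with $m\ge2$ edges per vertex and
characteristic exponent $\gamma>2$. If the search starts at a random vertex
and collects $N$ of the $n$ vertices, where $1\ll N\ll n$, the observed
distribution converges to an explicit law that does not depend on $N$. Its
exponent is $\max\{2,(\gamma+1)/2\}$, with a logarithmic factor when
$\gamma>3$, whereas the configuration model predicts $\gamma-1$. For
$\gamma\le3$ every starting vertex gives the same law. For $\gamma>3$ old
starting vertices produce all exponents between $2$ and $(\gamma+1)/2$.
\end{abstract}
\maketitle

\section{Introduction}

Large networks are commonly measured by crawling: one picks a vertex and
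collects its neighbours, then their neighbours, and so on. Suppose that the
proportion of vertices of degree $d$ in the network decays like
$d^{-\gamma}$, as in the preferential attachment model \cite{BA}. Which
exponent does the crawler see?

M\'ori found that the exponent is $2$ on each fixed level of a scale free
tree \cite{Mo06}, and among the neighbours of a fixed vertex in a related
graph \cite{Mo07}. Backhausz and M\'ori \cite{BM} gave a general
explanation: under suitable conditions, a set of selected vertices that
grows like $n^\al$ has exponent
\begin{equation}\label{BMformula}
\gamma^*=\al(\gamma-1)+1.
\end{equation}
Their conditions require that each vertex is selected or rejected for good
when it arrives. A breadth-first sample is not of this kind. Its radius grows
with $n$, and in a graph with cycles new vertices shorten old distances.

For the Barab\'asi--Albert tree, Ben-Naim and Krapivsky \cite{BK} derived
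by rate equations an exponent that increases with the depth. For graphs with
cycles, simulations show that snowball samples underestimate $\gamma$
\cite{LKJ}. The mathematical analysis of the bias has concentrated on the
configuration model \cite{ACKM,BGHK,KMT}. There a small breadth-first sample
has the size-biased degree distribution, with exponent $\gamma-1$, and this
is the basis of the bias correction in \cite{KMT}. We know of no limit
theorem for the degrees in a sample of growing radius in a preferential
attachment graph with cycles.

In this paper such a theorem is proved. For a random starting vertex and
every diverging sublinear sample size, the exponent is
\[
\gamma^*=\max\Big\{2,\ \frac{\gamma+1}{2}\Big\}.
\]
It agrees with $\gamma-1$ only at $\gamma=3$. For $2<\gamma\le3$ it carries
no information on $\gamma$. For $\gamma>3$ formula \eqref{BMformula} holds
with the universal value $\al=1/2$. We also treat prescribed starting
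vertices, for which $\al$ ranges over $[1/(\gamma-1),1/2]$.

We use the P\'olya urn representation and the local limit of Berger, Borgs,
Chayes and Saberi \cite{BBCS}, viewed as a killed branching random walk in
the manner of Dereich and M\"orters \cite{DM}. Hazra, van der Hofstad and Ray
\cite{HHR} found the spectral radius of its mean operator. Van der Hofstad
and Zhu \cite{HZ} obtained typical distances to first order by a second
moment method for paths. Exponents analogous to our $\al$ govern subcritical
clusters in the work of M\"orters and Schleicher \cite{MS}. To identify the
composition of a ball we need its size up to a constant factor, and a
uniqueness theorem for the possible histories of its last levels.

Section 2 contains the main results. Sections 3 and 4 provide the tools, on
exploring the graph and on a killed random walk. The theorems are proved in
Section 5, and Section 6 gives examples.

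\section{Main results}

\subsection{The graph model}

Fix an integer $m\ge2$ and a real $\delta>-m$. The graph $G_2$ has vertices
$1,2$ and $m$ edges from $2$ to $1$. Vertex $n+1$ sends $m$ edges to
$[n]=\{1,\dots,n\}$, one after the other. Each chooses its endpoint with
probability proportional to the current degree plus $\delta$. Distances
ignore orientation. The characteristic exponent of $G_n$ is
$\gamma=3+\delta/m$, see \cite{vdH}. We write
\[
a=m+\delta,\quad g=\frac{m}{m+a}=\frac1{\gamma-1},\quad \chi=1-g,\quad
b=\frac12-g,\quad \kappa=m\chi=ag .
\]

\subsection{The set of selected vertices}

Let $v=v_n\in[n]$ be the starting vertex and $N=N_n$ the sample size. Both
are deterministic unless stated otherwise. Let $S_n$ consist of the $N$
vertices nearest to $v$, ties being broken uniformly at random. Let
$X^*[n,d]$ be the number of vertices of $S_n$ that have degree $d$ in $G_n$.

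\begin{condition}\label{c1}
$N\tv$ and $N/n\to0$.
\end{condition}

The next condition is needed only for a prescribed start when $\gamma>3$.

\begin{condition}\label{c2}
The limit $\lambda=\lim\log N/\log(n/v)\in[0,\infty]$ exists and differs from
$g$. Moreover, $N/v\le n^{1-\e}$ for some $\e>0$ and all large $n$.
\end{condition}

Its second requirement is automatic unless $\lambda=1$.

\subsection{Description of the local degree distribution}

The first limit law is
\[
x^\circ_d=\frac{m+\delta}{(d+\delta)(d+\delta+1)}\qquad(d\ge m).
\]
Now let $\delta>0$, so that $g<1/2$. For $\al\in[g,\chi]$ let $z=z(\al)$ be
the smaller root of
\begin{equation}\label{zeq}
(\al-g)(\chi-\al)=g\chi\,z\,\big(\delta-(\delta+1)z\big).
\end{equation}
For $\al\in(g,1/2]$ put
\[
\rho(\al)=\frac1{z(\al)},\qquad \theta(\al)=-(\log\rho)'(\al),\qquad
\lambda(\al)=\al+\frac{\log\rho(\al)}{\theta(\al)}.
\]
We shall see that $\lambda(\cdot)$ is an increasing bijection of $(g,1/2]$
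onto $(g,\infty]$. With $s=1/2-\al$ and $C_\al=g(1+(\delta+1)z)$, define for
$t\ge0$
\begin{equation}\label{fdef}
\begin{aligned}
f^\tO(t)&=C_\al\,e^{-t/2}\,\chi(m-1)z\,\frac{\sinh st}{s},\\
f^\tY(t)&=C_\al\,e^{-t/2}\Big(\cosh st+(b-\kappa z)\frac{\sinh st}{s}\Big),
\end{aligned}
\end{equation}
where $\sinh(st)/s=t$ if $s=0$. Let $\NB(c,p)$ take the value $j\ge0$ with
probability $\frac{\Gamma(c+j)}{\Gamma(c)j!}p^c(1-p)^j$. Set
\begin{multline}\label{xdef}
x_d(\al)=\int_0^\infty f^\tY(t)\,\Prob\big(m+\NB(a,e^{-gt})=d\big)\,dt\\
+\int_0^\infty f^\tO(t)\,\Prob\big(m+1+\NB(a+1,e^{-gt})=d\big)\,dt .
\end{multline}

\begin{theorem}\label{t1}
Let $v$ be uniform on $[n]$ and independent of $G_n$, and assume Condition
\ref{c1}. Then $X^*[n,d]/N\to x_d$ in probability for every $d\ge m$. Here
$x_d=x_d^\circ$ if $\gamma\le3$, and $x_d=x_d(1/2)$ if $\gamma>3$. The
sequence $(x_d)$ is a probability distribution, and as $d\tv$,
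\[
x_d\sim\begin{cases}
(m+\delta)\,d^{-2}&\text{if }2<\gamma\le3,\\
L\,d^{-(\gamma+1)/2}\log d&\text{if }\gamma>3,
\end{cases}
\]
with a constant $L>0$.
\end{theorem}

\begin{theorem}\label{t2}
Let $(v_n)$ be any sequence of starting vertices, and assume Condition
\ref{c1}. The following limits hold in probability for every $d\ge m$.
\begin{itemize}
\item[\aaa] If $\gamma\le3$, then $X^*[n,d]/N\to x_d^\circ$.
\item[\bb] Let $\gamma>3$ and assume Condition \ref{c2}. If $\lambda<g$, then
$X^*[n,d]/N\to x_d^\circ$. If $\lambda>g$, then $X^*[n,d]/N\to x_d(\al)$,
where $\lambda(\al)=\lambda$.
\end{itemize}
For $g<\al<1/2$ the sequence $(x_d(\al))$ is a probability distribution, and
$x_d(\al)\sim L_\al\,d^{-\al(\gamma-1)-1}$ as $d\tv$, with $L_\al>0$.
\end{theorem}

\begin{remark}
The assumption $N=o(n)$ is necessary. If $N\ge cn$, comparison with the whole
graph shows that any limit law is $O(d^{-\gamma})$.
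\end{remark}

\begin{remark}
For $\gamma>3$, Condition \ref{c2} leaves out two boundary cases, which we do
not settle: $\lambda=g$, and $v=n^{o(1)}$ together with $N=n^{1-o(1)}$.
Neither arises in Theorem \ref{t1}.
\end{remark}

\section{P\'olya urns}

Let $\psi_1=1$, and let $\psi_u$, $u\ge2$, be independent beta variables with
parameters $a$ and $(2u-3)m+(u-1)\delta$. Put
$W_u=\prod_{j=2}^u(1-\psi_j)^{-1}$. By \cite{BBCS}, in the form of
\cite[Theorem 5.10]{vdH}, the graph $G_n$ can be generated as follows. Given
$\psi=(\psi_u)$, all edges are independent, and each of the $m$ edges of
$\ell$ ends at $u<\ell$ with probability $p(\ell,u)=\psi_uW_u/W_{\ell-1}$.

Let $\xi^{(c)}$ denote a gamma variable with shape $c$ and scale $1$. The
independent variables $\xi_u=(m+a)u\psi_u$ converge in law to $\xi^{(a)}$,
and $\E\xi_u^r=(1+O(1/u))\,a(a+1)\cdots(a+r-1)$ for each $r$. The variables
$\Delta_u=-\log(1-\psi_u)-\chi\log\frac u{u-1}$ have mean and variance
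$O(u^{-2})$. Thus $\sum u^{1/3}\Delta_u$ converges a.s., and by partial
summation
\[
\Lambda=\sup_{1\le u\le\ell}\ u^{1/3}\Big|\sum_{u<j\le\ell}\Delta_j\Big|
<\infty\quad\text{a.s.}
\]
It follows that $\zeta=\lim W_u/u^\chi\in(0,\infty)$ exists, and
\begin{equation}\label{pq}
\Big|\log\frac{p(\ell,u)}{q(\ell,u)}\Big|\le(1+\Lambda)u^{-1/3},
\qquad\text{where } q(\ell,u)=\frac{\xi_u\,u^{-g}\ell^{-\chi}}{m+a}.
\end{equation}
We work on the event $\Omega=\{\Lambda\le\Lambda_0\}$, where the constant
$\Lambda_0$ is arbitrarily large. Constants $c,C>0$ may depend on $\Lambda_0$
and may change from line to line.

The \emph{age}, \emph{weight} and \emph{volume} of a vertex are
\[
t(u)=\log(n/u),\qquad w_u=\frac{\xi_uW_u}{\zeta u^\chi},\qquad
\vol(u)=w_ue^{gt(u)}.
\]
Volumes of sets are defined by summation. On $\Omega$ we have
\begin{equation}\label{pvol}
p(\ell,u)=\frac{\vol(u)}{\vol([\ell-1])},\qquad
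\vol([\ell-1])=(m+a)\,n^g\ell^\chi e^{O(\ell^{-1/3})}.
\end{equation}
Since $w_u/\xi_u\to1$, the strong law of large numbers shows that the
empirical distribution of $(u/n,w_u)$, $u\le n$, converges a.s., with all
moments, to the product of the uniform law and the law of $\xi^{(a)}$.

Let $B_j$ be the ball of radius $j$ around $v$, and let
$L_j=B_j\setminus B_{j-1}$, with $B_{-1}=\emptyset$. Put
$H(U)=|U|+\vol(U)$ and $V_j=H(B_j)$. Let $\F_j$ be generated by $\psi$ and
the edges that meet $B_{j-1}$. Given $\F_j$, the other edges are independent,
and each is conditioned to avoid $B_{j-1}$.

For $u\in L_j$ let $o_u$ be the number of edges from $u$ that do not end in
$B_{j-1}$, and let $i_u$ be the number of edges from $B_{j-1}$ to $u$. The
\emph{type} of $u$ is $(o_u,\min(i_u,2))$, and its \emph{state} is the triple
of its age, weight and type. The two important types are $\tO=(m,1)$ and
$\tY=(m-1,0)$: the vertex is joined to $L_{j-1}$ by a single edge, and is
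respectively older or younger than its parent.

A \emph{test function} is a continuous function $\varphi$ of the state that
vanishes for large ages and is $O(1+w)$. Define
\begin{multline*}
\K\varphi(t,w,(o,i))=o\int_t^\infty\chi e^{-\chi(t'-t)}\,
\E\varphi(t',\xi^{(a+1)},\tO)\,dt'\\
+w\int_0^t ge^{g(t-t')}\,\E\varphi(t',\xi^{(a)},\tY)\,dt'.
\end{multline*}
Note that $|\K\varphi|\le C(1+\vol)$.

\begin{prop}\label{p1}
Fix a sequence $n'=o(n)$, a test function $\varphi$, and $R>0$. For almost
every $\psi\in\Omega$ and $n\ge n_0(\psi)$ the following hold conditionally
on $\F_j$, on the event $|B_j|\le n'$. They are uniform in $v$, $j$ and the
$\F_j$-measurable set $U\subseteq L_j$.
\begin{itemize}
\item[\aaa] The sum of $\varphi$ over the vertices of $L_{j+1}$ adjacent to
$U$ has mean $\sum_U\K\varphi+o(H(U))$ and variance $O(H(U))$.
\item[\bb] The number of vertices of $L_{j+1}$ with age or weight above $R$
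is at most $m|L_j|$ plus a variable whose mean and variance are at most
$\e_RV_j$. Here $\e_R\to0$ as $R\tv$.
\item[\ccc] Suppose that all vertices of $U$ have type $\tO$ or $\tY$, and
age and weight at most $R$. The number of those with degree $d$ has variance
$O(|U|)$ and mean
\[
\sum_{u\in U}\Prob\big(m+i_u+\mathrm{Poisson}(w_u(e^{gt(u)}-1))=d\big)
+o(|U|).
\]
\end{itemize}
\end{prop}

\begin{proof}
As $g<1$, H\"older's inequality shows that $V_j=o(n)$ uniformly. Hence
conditioning an edge of a vertex of bounded age to avoid $B_{j-1}$ multiplies
its probabilities by $1+o(1)$.

{\aaa} Let $u'\notin B_j$ have bounded age. By \eqref{pvol}, the mean number
of edges between $u'$ and $U$ is
\[
\frac{1+o(1)}{(m+a)n^g}\Big(\sum_{u\in U,\,u<u'}\frac{m\vol(u)}{u'^\chi}
+\sum_{u\in U,\,u>u'}\frac{o_u\vol(u')}{u^\chi}\Big)
=O\Big(\frac{(1+w_{u'})H(U)}n\Big).
\]
The mean number of pairs formed by one such edge and another edge between
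$u'$ and $L_j$ is $O((1+w_{u'})^2H(U)V_j/n^2)$. After summation over $u'$
these pairs contribute $o(H(U))$. If there is only one edge, then $u'$ has
type $\tY$ in the first sum and type $\tO$ in the second. Summing over $u'$
and using the limit of the empirical distribution, we get the two integrals
in $\K\varphi$. The factor $w_{u'}$ in the second sum turns $\xi^{(a)}$ into
$\xi^{(a+1)}$. The omitted vertices $u'\in B_j$ contribute $o(H(U))$.

For the variance we use the Efron--Stein inequality. Resampling an edge
changes at most two summands. It changes the summand of $u'$ only if, in one
of the two configurations, this edge joins $u'$ to $L_j$ and $u'$ is adjacent
to $U$. By the two estimates above, the variance is
$O\big(\sum_{u'}(1+w_{u'})^4H(U)/n\big)=O(H(U))$.

{\bb} At most $m|L_j|$ vertices receive an edge from $L_j$. Every other
vertex $\ell\in L_{j+1}$ sends an edge to $L_j$, and these events are
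independent. If $\vol([\ell-1])\le2V_j$, then
$\ell\le CV_j(V_j/n)^{g/\chi}=o(V_j)$. For all other $\ell$ the event has
probability at most $CV_jn^{-g}\ell^{-\chi}$. Sum this over the $\ell$ with
age or weight above $R$.

{\ccc} The degree of $u$ is $m+i_u$ plus a sum of independent indicators.
Each has mean $O(1/n)$, and the total mean is $w_u(e^{gt(u)}-1)+o(1)$. This
gives the mean. Each of the $O(n)$ edges hits $U$ with probability
$O(|U|/n)$, so the Efron--Stein inequality gives the variance.
\end{proof}

\section{A killed random walk}

In this section $\delta>0$. Solving \eqref{zeq}, with $s=1/2-\al$, we get
\begin{equation}\label{zform}
z(\al)=\frac{\delta-\sqrt{A_0+A_1s^2}}{2(\delta+1)},\quad
A_0=\frac{\delta^2(m-1)(a+1)}{ma},\quad A_1=\frac{4(\delta+1)}{g\chi}.
\end{equation}
On $(g,\chi)$ we have $0<z<1/2$ and $z''<0$. So $\rho=1/z>2$ and
$(\log\rho)''>0$, and $\theta$ decreases from $\infty$ to $0$ on $(g,1/2]$.
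Also $\lambda'=-\theta'\theta^{-2}\log\rho>0$, and $\lambda(\al)\to g$ as
$\al\downarrow g$. This proves the claim about $\lambda(\cdot)$ in Section 2.
The number $\rho(1/2)$ is the spectral radius found in \cite{HHR}.

A \emph{real path} is a sequence $(t_0,\dots,t_k)$ in $[0,\infty)$. For
$i\ge1$ the point $t_i$ has type $\tO$ if $t_i>t_{i-1}$, and type $\tY$
otherwise. The type of $t_0$ is prescribed. Put $(m_\tO,a_\tO)=(m,a+1)$ and
$(m_\tY,a_\tY)=(m-1,a)$. A step from a point $t$ of type $\sigma$ to $t'$ has
\emph{mass}
\[
m_\sigma\chi e^{-\chi(t'-t)}\quad\text{if }t'>t,\qquad
a_\sigma ge^{g(t-t')}\quad\text{if }t'\le t .
\]
The mass of a path is the product over its steps. Masses of sets of paths are
obtained by integration. Let $T^\sigma_k(y,t)$ be the mass of the paths of
length $k$ from $y$, of type $\sigma$, to $t$.

Both exponentials above equal $e^{(t-t')/2-b|t-t'|}$. Therefore moving one
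point by at most $1$, or changing the initial type, changes the mass of a
path by a bounded factor. We use this freely, and omit $\sigma$ when bounded
factors do not matter.

If negative ages are allowed, one step acts on functions $r_\sigma e^{\al t}$
by the matrix with rows
$\big(\frac{m_\sigma\chi}{\chi-\al},\frac{a_\sigma g}{\al-g}\big)$. By
\eqref{zeq} its Perron eigenvalue is $\rho(\al)$. Hence
$\int T_k(y,t)e^{\al t}dt\le C\rho(\al)^ke^{\al y}$, and so
\begin{equation}\label{crude}
T_k(y,t)\le C\rho(\al)^ke^{\al(y-t)}\qquad(k\ge1),
\end{equation}
uniformly for $\al$ in compact subsets of $(g,\chi)$.

The next two propositions are uniform in $\al\in[\al_0,1/2]$, for any fixed
$\al_0\in(g,1/2)$. We abbreviate $\rho=\rho(\al)$, $\theta=\theta(\al)$, and
put
\[
\overline T_k(y,t)=\min\big\{1,\ (1+y)(1+t)^2k^{-3/2}\big\}\,
\rho^ke^{\al(y-t)}.
\]

\begin{prop}\label{p2}\leavevmode
\begin{itemize}
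\item[\aaa] If $y=k\theta$ and $k\tv$, then for both types
\[
T^\sigma_k(y,0)\asymp(1+y)k^{-3/2}\rho^ke^{\al y},\qquad
\frac{T^\sigma_{k-1}(y,0)}{T^\sigma_k(y,0)}=z(\al)+o(1).
\]
\item[\bb] $T_k(y,t)\le C\,\overline T_k(y,t)$ for all $k\ge1$ and $y,t\ge0$.
\end{itemize}
\end{prop}

\begin{proof}
For small $z>0$ let $F_\sigma(y)=\sum_{k\ge1}z^kT_k^\sigma(y,0)$. By
\eqref{crude} this is $O(e^{y/2})$. Splitting off the first step gives
$F_\sigma=z(m_\sigma I+a_\sigma J)$, where
\[
I(y)=\int_y^\infty\chi e^{-\chi(t-y)}F_\tO(t)\,dt,\quad
J(y)=ge^{gy}+\int_0^yge^{g(y-t)}F_\tY(t)\,dt.
\]
Thus $I'=\chi(I-F_\tO)$ and $J'=g(J+F_\tY)$ form a linear system with
constant coefficients. Its matrix has trace $1$ and determinant
$g\chi(1+\delta z-(\delta+1)z^2)$. The eigenvalues are $\omega(z)$ and
$1-\omega(z)$, where $\omega(\cdot)$ is the local inverse of $z(\cdot)$ with
$\omega(0)=g$. The growth bound excludes the second one. So
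$J=ge^{\omega(z)y}$, and
\begin{equation}\label{gf}
F_\tY=(\omega(z)-g)e^{\omega(z)y},\qquad
(m-1)F_\tO=mF_\tY-(\delta+1)gz\,e^{\omega(z)y}.
\end{equation}

With the principal square root, \eqref{zform} extends $z(\omega)$
analytically to $\operatorname{Re}\omega<1/2$, and continuously to the
boundary. Its only zero is a simple one at $g$, and
$|z(\omega)|\asymp|\omega|$ at infinity. Let $\Phi(\omega)$ be $e^{\omega y}$
or $(\omega-g)e^{\omega y}$. Lagrange inversion and the residue theorem give,
for $k\ge3$,
\begin{equation}\label{lagr}
[z^k]\,\Phi(\omega(z))=\frac1k\operatorname*{Res}_{\omega=g}\Phi'\rho^k
=\frac1{2\pi k}\int_{-\infty}^\infty\Phi'(\al+i\tau)\rho(\al+i\tau)^k\,d\tau .
\end{equation}
For nonreal $s$ we have
$\operatorname{Re}\sqrt{A_0+A_1s^2}<\sqrt{A_0+A_1(\operatorname{Re}s)^2}$.
Hence $|\rho(\al+i\tau)|<\rho$ for $\tau\ne0$. Near $\tau=0$,
\[
\log\rho(\al+i\tau)=\log\rho-i\theta\tau-\tfrac12V\tau^2+O(|\tau|^3),
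\qquad V=(\log\rho)''(\al)>0.
\]
These facts and the decay at infinity imply
$|\rho(\al+i\tau)|\le\rho(1+c\tau^2)^{-1/2}$. So \eqref{lagr} and
\eqref{crude} prove {\bb} for $t=0$, and hence for bounded $t$.

If $y=k\theta$, the linear phases in \eqref{lagr} cancel. Substituting
$\tau=\tau'/\sqrt k$ and using dominated convergence, we get for each fixed
$j\ge0$
\[
[z^{k-j}]\,\Phi(\omega(z))=\frac{\rho^{k-j}}{\sqrt{2\pi V}\,k^{3/2}}
\Big(\Phi'(\al)+o\big((1+y)e^{\al y}\big)\Big).
\]
By \eqref{gf} this proves {\aaa} for type $\tY$. For type $\tO$ use the
second identity in \eqref{gf} and $T_k^\tO\asymp T_k^\tY$.

It remains to prove {\bb} for large $t$. Let
$j=\lceil\min\{t/\theta,t^2\}\rceil$, and define $\al'$ by
$\theta(\al')=t/j$. Then $\theta(\al')-\theta=O(j^{-1/2})$, so
$\al'-\al=O(j^{-1/2})$. Since $\al'$ minimizes $\omega t+j\log\rho(\omega)$,
part {\aaa} gives $T_j(t,0)\ge ct^{-2}\rho^je^{\al t}$. Now use
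$T_k(y,t)T_j(t,0)\le CT_{k+j}(y,0)$, the case $t=0$, and \eqref{crude}.
\end{proof}

\begin{prop}\label{p3}
For every $\e>0$ there are $c,C>0$ such that the following hold for all
$K\ge0$ and for real paths of length $l$ starting at $y$.
\begin{itemize}
\item[\aaa] For $1\le i\le l$, the paths ending at $t$ with
$t_i\ge y-\theta i+\e i+K$ have mass at most
$Ce^{-c(K+i)}\,\overline T_l(y,t)$.
\item[\bb] For $0\le i<l$, the paths with $t_{l-i}\ge\theta i+\e i+K$ have
mass at most $Ce^{-c(K+i)}(1+y)l^{-3/2}\rho^le^{\al y}$.
\end{itemize}
\end{prop}

\begin{proof}
{\aaa} Let $D=t_i-y+\theta i\ge\e i+K$. For small $\eta>0$, \eqref{crude} at
$\al+\eta$ gives
\[
T_i(y,t_i)\le C\rho^ie^{\al(y-t_i)}e^{-\eta D+C\eta^2i}
\le C\rho^ie^{\al(y-t_i)}e^{-\eta D/2}.
\]
This settles $i=l$. For $i<l$ multiply by $C\overline T_{l-i}(t_i,t)$ and
integrate over $t_i$. Here we use $1+t_i\le(1+y)(1+D)$ and
$l/(l-i)\le1+i$.

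{\bb} Let $D=t_{l-i}-\theta i\ge\e i+K$. By \eqref{crude} at $\al-\eta$, the
last $i$ steps have mass at most $C\rho^ie^{\al t_{l-i}}e^{-\eta D/2}$.
Multiply by $C\overline T_{l-i}(y,t_{l-i})$ and integrate.
\end{proof}

\section{Proofs}

Fix $d\ge m$, and let $X(U)$ be the number of vertices of degree $d$ in $U$.
Put $y=t(v)$, and let $k^*$ be the first radius with $|B_{k^*}|\ge N$. We
first reduce the theorems to five lemmas, which are proved afterwards.

Write $N=(1-p)|B_{k^*-1}|+p|B_{k^*}|$. Given the graph, $X^*[n,d]$ has mean
$(1-p)X(B_{k^*-1})+pX(B_{k^*})$ and variance at most $N$. So
$X^*[n,d]/N\to x$ follows if, for every $\e>0$, with probability tending to
$1$,
\begin{equation}\label{goal}
\big|X(B_k)-x|B_k|\big|\le1+\e|B_k|\qquad(k=k^*-1,\,k^*).
\end{equation}

\begin{lemma}\label{l1}
For every $\e>0$ there is $Q$ such that the following holds on
$\Omega\cap\{|B_j|\le N\}$ for $n\ge n_0(\psi)$. If
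\begin{equation}\label{old}
\vol\{u\in L_j:\ t(u)>Q\}\ge(1-1/Q)V_j,
\end{equation}
then with $\F_j$-conditional probability $1-O(1/V_j)$ we have
$|B_{j+1}|\ge V_j/2$ and $\big|X(B_{j+1})/|B_{j+1}|-x_d^\circ\big|\le\e$.
\end{lemma}

\begin{lemma}\label{l2}
If $\delta\le0$, then \eqref{goal} holds with $x=x_d^\circ$.
\end{lemma}

Lemma \ref{l2} gives Theorem \ref{t2} \aaa. From now on in this reduction,
and in Lemmas \ref{l3}--\ref{l5}, let $\delta>0$. For $k\ge1$ put
\[
\mathcal I(k,y)=\min_{g<\al\le1/2}\big(\al y+k\log\rho(\al)\big),\qquad
M=M(k,y)=(1+y)k^{-3/2}e^{\mathcal I(k,y)}.
\]
The minimum is attained where $\theta(\al)=y/k$. We consider sequences of
radii $k=k_n$ with the following property.

\begin{condition}\label{c3}
$k\tv$, the ratio $y/k$ has a finite limit, $M=o(n)$, and
$M/v\le n^{1-\e_1}$ for some $\e_1\in(0,1)$ and all large $n$.
\end{condition}

Under this condition we write $\theta=y/k$, define $\al$ by
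$\theta(\al)=\theta$, and put $\rho=\rho(\al)$. These depend on $n$, and
$\al$ has a limit $\al_\infty\in(g,1/2]$.

\begin{lemma}\label{l3}
Under Condition \ref{c3}, for $0\le i<k$ and $t\ge0$,
\[
\E\Big[\one_\Omega\sum_{u\in L_{k-i},\ t\le t(u)\le t+1}(1+w_u^2)\Big]
\le CM(1+i)^{3/2}\rho^{-i}(1+t)^2e^{-\al t}.
\]
In particular, $|B_k|/M$ is bounded in probability.
\end{lemma}

\begin{lemma}\label{l4}
Under Condition \ref{c3}, $M/|B_k|$ is bounded in probability.
\end{lemma}

\begin{lemma}\label{l5}
Under Condition \ref{c3}, $X(B_k)/|B_k|\to x_d(\al_\infty)$ in probability.
\end{lemma}

We deduce Theorem \ref{t2} \bb. If $\lambda<g$, then $y\tv$ and
$\vol(v)/N\tv$ in probability. Lemma \ref{l1} with $j=0$ shows that $k^*=1$
with probability tending to $1$, and gives \eqref{goal}.

Let $\lambda>g$, and let $k$ be the least integer with $M(k,y)\ge N$. As
$k+y\tv$ we have $\log M\sim\mathcal I(k,y)$, and for bounded $k$ this is
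$(g+o(1))y$. So $k\tv$ and $\mathcal I(k,y)\sim\log N$. Since
$\mathcal I(k,y)/y=\lambda(\al)$, we get $\al\to\al_\infty$ with
$\lambda(\al_\infty)=\lambda$. Also $M(k+1,y)/M(k,y)\to\rho(\al_\infty)>2$,
so $M\asymp N$. Thus Condition \ref{c3} holds for $k$. It also holds for
$k+i$ with $i$ fixed, and for $k\pm i_n$ if $i_n\tv$ slowly enough. Lemmas
\ref{l3} and \ref{l4}, applied to the latter radii, show that $k^*-k$ is
bounded in probability. Lemma \ref{l5}, applied to the former, gives
\eqref{goal}.

For Theorem \ref{t1}, fix $\eta>0$. Every deterministic sequence
$v_n\ge\eta n$ satisfies Condition \ref{c2} with $\lambda=\infty$. So the
convergence in Theorem \ref{t2} is uniform over $v\ge\eta n$, and we may let
$\eta\to0$.

It remains to examine the limit laws. By \eqref{zform},
$z\le z(1/2)<\delta/(2ma)=b/\kappa$, so $f^\tO$ and $f^\tY$ are nonnegative.
Their total integral is $C_\al\chi(1-z)/(\al(1-\al))$, which is $1$ by
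\eqref{zeq}. A beta integral gives, for $\omega>0$,
\begin{equation}\label{beta}
\int_0^\infty e^{-\omega t}\,\Prob\big(m+\NB(a,e^{-gt})=d\big)\,dt
=\frac{\Gamma(d+\delta)\,\Gamma(a+\omega/g)}
{g\,\Gamma(a)\,\Gamma(d+\delta+1+\omega/g)}.
\end{equation}
For $m+1+\NB(a+1,e^{-gt})$ and $d>m$ the right side is multiplied by
$1+\omega/\kappa$. Both expressions are asymptotic to positive multiples of
$d^{-1-\omega/g}$. If $\al<1/2$, the functions \eqref{fdef} are combinations
of $e^{-\al t}$ and $e^{-(1-\al)t}$, and the first has positive coefficients.
If $\al=1/2$, they are combinations of $te^{-t/2}$ and $e^{-t/2}$, and
differentiating \eqref{beta} in $\omega$ produces a factor asymptotic to
$g^{-1}\log d$. As $1/g=\gamma-1$, the stated tails follow. \qed

\medskip
\textbf{Proof of Lemma \ref{l1}.}
By \eqref{old}, the set $B_j$ has at most $V_j/Q$ elements, and its vertices
outside the set in \eqref{old} have volume at most $V_j/Q$. Choose $R$ large,
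then $Q$ much larger. If the test function $\varphi$ vanishes for ages above
$R+1$, and $t(u)>Q$, then
\[
\K\varphi(u)=\vol(u)\int_0^\infty ge^{-gt}\,\E\varphi(t,\xi^{(a)},\tY)\,dt.
\]
Apply Proposition \ref{p1} {\aaa} and Chebyshev's inequality. With
probability $1-O(1/V_j)$, the sum $V_j^{-1}\sum_{L_{j+1}}\varphi$ is within
$O(1/Q)$ of this integral. By part \bb, the vertices of $L_{j+1}$ with age or
weight above $R$ number at most $(m/Q+2\e_R)V_j$, with the same probability.

We use this for three test functions: a continuous cutoff in age and weight,
its product with the indicator of type $\tY$, and the product of the latter
with the Poisson probability in part \ccc. Then $|B_{j+1}|/V_j$ is as close
to $1$ as we wish, so $|B_{j+1}|=o(n)$ and part {\ccc} applies at level
$j+1$. A Poisson variable with random mean $\xi^{(a)}(e^{gt}-1)$ has law
$\NB(a,e^{-gt})$. Hence $X(B_{j+1})/V_j$ is as close as we wish to $g$ times
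\eqref{beta} at $\omega=g$. This number is $x_d^\circ$. \qed

\medskip
\textbf{Proof of Lemma \ref{l2}.}
Here $g\ge\chi$. Take $Q$ from Lemma \ref{l1}, and let $R\ge4$ be large. Call
a vertex $u$ \emph{useful} if $\vol(u)\ge1$ and either $t(u)>R$, or $o_u\ge1$
and $w_u\le R$. Let $V_j^*$ be the volume of the useful vertices of $L_j$,
and let $D_j=V_j-V_j^*$. We claim that on $\{|B_j|\le N\}$, with conditional
probability $1-O(1/V_j^*)$,
\begin{equation}\label{growth}
\begin{gathered}
V^*_{j+1}\ge AV_j^*,\qquad D_{j+1}\le C_0V_j,\\
V_{j+1}-\vol\{u\in L_{j+1}:t(u)>Q\}\le C_QV_j.
\end{gathered}
\end{equation}
Here $C_0$ and $C_Q$ do not depend on $R$, and $A\tv$ as $R\tv$.

For the first inequality take a test function $\varphi$ with
$0\le\varphi\le\vol$ that vanishes on states that are not useful. Let it equal
$\vol$ on the types $\tO,\tY$ when $2\le w\le3$ and $t\le R'$, where $R'>R$.
If $t(u)>R$, the second integral in $\K$ gives $\K\varphi(u)\ge cR\vol(u)$.
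For any other useful $u$ we have $\vol(u)\le Re^{gR}$, and the first integral
gives
\[
\K\varphi(u)\ge c\int_R^{R'}e^{(g-\chi)t}\,dt\ge c(R'-R)\ge cR\vol(u)
\]
if $R'$ is large. Apply Proposition \ref{p1} {\aaa} to the set $U$ of useful
vertices, for which $H(U)\le2V_j^*$.

Parts {\aaa} and {\bb} of the same proposition give $|L_{j+1}|\le CV_j$ and
the third inequality. For the second it remains to bound the volume of the
vertices of $L_{j+1}$ with age at most $R$ that have weight above $R$ or type
other than $\tO,\tY$. Majorize it by a test function $\varphi\le\vol$ that
vanishes for $t\ge R+1$, and vanishes on the types $\tO,\tY$ for $w\le R-1$.
Since $g<1$,
\[
\K\varphi\le C(R+1)e^{gR}\,\E\big[\xi^{(a+1)};\xi^{(a+1)}>R-1\big](1+\vol)
\le C(1+\vol)
\]
uniformly in $R$. This proves \eqref{growth}.

Fix $R$ so that $A\ge\max\{2,\,4C_0,\,2QC_Q\}$. Let $j_0$ be the first $j$
with $V_j^*\ge K$, where $K$ is large. Until \eqref{growth} first fails,
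$V^*_{j_0+i}\ge2^iK$. So, outside an event of probability $O(1/K)$, both
\eqref{growth} and the implication in Lemma \ref{l1} hold for all
$j_0\le j<k^*$. For these $j$,
\[
D_{j+1}/V^*_{j+1}\le\tfrac14\big(1+D_j/V_j^*\big).
\]
After $O(\log(2+D_{j_0}))$ steps we therefore have $D_j\le V_j^*$, and this
persists. From then on $V_{j+1}\ge AV_j/2\ge QC_QV_j$, so \eqref{old} holds at
level $j+1$.

By passing to subsequences we may assume that $y\tv$ or that $y$ is bounded.
If $y\tv$, then $\vol(v)\tv$ in probability. With probability tending to $1$
we have $j_0=0$, $D_0\le V_0^*$, and \eqref{old} at level $0$. Thus
\eqref{old} holds at all levels below $k^*$, which gives \eqref{goal}.

Let $y$ be bounded. By \eqref{pvol}, a vertex of bounded age and weight has a
bounded mean number of neighbours, and their ages and weights are tight. By
induction, $V_j$ is bounded in probability for each fixed $j$, so $k^*\tv$.
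Follow the first outgoing edge $i$ times, starting from $v$. By \eqref{pvol},
the increments of the age converge in law to independent exponential
variables of rate $\chi$, and the last weight converges to $\xi^{(a+1)}$. For
large $i$ the last vertex is, with probability close to $1$, useful and of
volume at least $K$. Hence $j_0$ and $D_{j_0}$ are bounded in probability.
So \eqref{old} holds at levels $k^*-2$ and $k^*-1$, outside an event of
probability $O(1/K)+o(1)$. Let $K\tv$. \qed

\medskip
\textbf{Proof of Lemma \ref{l3}.}
As $\rho>2$ and $M\le n$, we have $k=O(\log n)$. For this proof and the next,
fix $\e\in(0,1/2)$ so small that $10\e k\le\e_1\log n$, and also
$2\e\le\theta$ if $\lim\theta>0$.

Let $\pi=(\pi_0,\dots,\pi_l)$ be a sequence of vertices whose consecutive
terms differ. Let $\varpi(\pi)$ be the mass of the real path
$(t(\pi_0),\dots,t(\pi_l))$, divided by $\pi_1\cdots\pi_l$. Unless a type is
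specified, the first step uses $(m_\sigma,a_\sigma)=(m,a)$.

Suppose that $\pi$ is self-avoiding. A vertex that sends one or two of its
edges offers $m$ or $m(m-1)$ choices of these edges. A vertex $u$ that
receives one or two contributes $\E\xi_u$ or $\E\xi_u^2$. Therefore
\begin{equation}\label{pathq}
\E\sum_{\text{choices of edges}}\ \prod_{\text{edges}}q
=\varpi(\pi)\exp\Big(O\Big(\sum_{u\in\pi}u^{-1}\Big)\Big).
\end{equation}
To compare sums with integrals, associate with $u$ the ages $t$ such that
$ne^{-t}\in(u-1,u]\cap[1/2,n]$. We call this interval the \emph{cell} of $u$.
It has length $e^{O(1/u)}/u$. Replacing ages by points of the corresponding
cells preserves all types, and changes the mass by
$\exp(O(\sum_{u\in\pi}1/u))$.

We claim that for every $A>0$, whenever $t(u)\le y+2\e k$ and $1\le l\le k$,
\begin{equation}\label{pathsum}
\sum_\pi\varpi(\pi)\exp\Big(A\sum_{j=0}^l\pi_j^{-1/3}\Big)
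\le\frac{C\,\overline T_l(t(u),t(u'))}{u'}.
\end{equation}
The sum is over self-avoiding sequences of length $l$ from $u$ to $u'$. Let
$i\ge1$ be the last index with $\pi_i\le e^{\e i}$, and let $i=0$ if there is
none. The $\pi_j$ are distinct, so $\sum_j\pi_j^{-1/3}\le C(1+i)^{2/3}$. If
$i\ge1$, the choice of $\e$ gives
\[
t(\pi_i)\ge\log n-\e i\ge t(u)-\theta i+\e i .
\]
Indeed, use $t(u)\le\log n$ if $\lim\theta>0$, and $t(u)\le3\e k$ otherwise.
By Propositions \ref{p2} {\bb} and \ref{p3} \aaa, the sequences with a given
$i$ contribute at most $Ce^{C(1+i)^{2/3}-ci}\,\overline T_l(t(u),t(u'))/u'$.
Summing over $i$ proves \eqref{pathsum}.

Every vertex of $L_{k-i}$ is the end of a self-avoiding path of length $k-i$
from $v$. On $\Omega$ we have $w_u\le C\xi_u$, so the factor $1+w_u^2$ changes
\eqref{pathq} only by a constant. The lemma now follows from \eqref{pq},
\eqref{pathq}, \eqref{pathsum} and $k/(k-i)\le1+i$. \qed

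\medskip
\textbf{Proof of Lemma \ref{l4}.}
We may assume that $v\tv$ or that $v$ is bounded. First let $v\tv$. We apply
the second moment method to paths that are unique shortest paths.

\emph{Admissible paths.} Fix an integer $r\ge1$ and $K_1>0$, and put $l=k-r$.
Let $u$ have age $y'\in[y,y+K_1]$ and type $\tO$. Call a real path of length
$l$ from $y'$ \emph{good} if
\[
t_i\le y'-\theta i+\e i+K\quad(1\le i\le l),\qquad
t_{l-i}\le\theta i+\e i+K\quad(0\le i<l).
\]
Put $M_u=(1+y')l^{-3/2}\rho^le^{\al y'}$. Since $y'/l-\theta=O(1/k)$, we have
$M_u\sim M(l,y')$. By Proposition \ref{p2}, all paths of length $l$ from $y'$
have mass of order $M_u$. By Proposition \ref{p3}, we can fix $K$ so that the
good ones also have mass of order $M_u$. For large $n$, neither $K$ nor the
implied constants depend on $r$ and $K_1$.

Call $\pi=(\pi_0,\dots,\pi_k)$ \emph{admissible} if
$v=\pi_0>\pi_1>\dots>\pi_r$, $t(\pi_r)\le y+K_1$, and the ages of
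$\pi_r,\dots,\pi_k$ form a good path. Write $j^*=\min(j,k-j)$. For admissible
$\pi$ and a constant $K'=K'(r,K_1)$,
\begin{equation}\label{barrier}
t(\pi_j)\le\theta(k-j)+\e j^*+K',\qquad\text{hence}\qquad
\pi_j\ge e^{-K'}v^{1/2}e^{\e j}.
\end{equation}
The second bound uses $\theta=y/k$ and $\log n\ge4\e k$. It shows that along
admissible sequences the error factors in \eqref{pq}, in \eqref{pathq} and in
the passage to cells are $1+o(1)$.

Repeated vertices are negligible. Normalize the mass of all real paths to a
probability. Given the other points, the density of any one point is bounded,
because a shift by at most $1$ changes it by a bounded factor. So the
probability that the points obey \eqref{barrier} and two of them share a cell
is $O(\sum_jjv^{-1/2}e^{-\e j})=o(1)$.

Let $h(u)$ be the sum of $\varpi$ over good vertex sequences from $u$. We
have shown that $h(u)\asymp M_u\ge c\rho^{-r}M$. Let $\widetilde Z$ be the
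sum of $1/h(\pi_r)$ over the self-avoiding admissible paths in $G_n$,
regarded as sequences of edges. Let $Z$ be the part of this sum that comes
from paths which are the unique shortest path between their ends. These have
distinct endpoints, so
\begin{equation}\label{ZB}
|B_k|\ge c\rho^{-r}MZ.
\end{equation}

\emph{First moment.} Let $\Prob_\pi$ be the law of $\psi$ biased by the
product of the $q$ along $\pi$. The $\psi_u$ remain independent, and only
those with $u\in\pi$ change their law. Under both laws,
$\sum_{u\in\pi}u^{1/3}|\Delta_u|$ has mean
$O(\sum_{u\in\pi}u^{-2/3})=o(1)$. Hence
$\Prob_\pi(\Omega)\ge\Prob(\Lambda\le\Lambda_0-1)-o(1)$, uniformly in $\pi$.

The sum of $\varpi(\pi)/h(\pi_r)$ over admissible $\pi$ is the sum of
$\varpi$ over the possible first $r$ steps. It tends to $m^r$ times the
probability that the sum of $r$ independent exponential variables of rate
$\chi$ is at most $K_1$. Given $\eta>0$ and $r$, we can thus choose $K_1$ and
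$\Lambda_0$ so that $\E[\widetilde Z\one_\Omega]\ge(1-\eta)m^r$ for large $n$.

\emph{Shortcuts.} Suppose that $\pi$ is counted in $\widetilde Z$ but not in
$Z$. Take a different shortest path between its ends, and cut it at its
visits to $\pi$. Comparing lengths, we find $i<j$ and a path of length at most
$j-i$ from $\pi_i$ to $\pi_j$ that shares no edge and no interior vertex with
$\pi$. The expectation for the union of the two paths factorizes, up to
bounded factors at $\pi_i$ and $\pi_j$. By \eqref{pathsum} and $\rho>2$,
\[
\E[(\widetilde Z-Z)\one_\Omega]\le C\max_\pi\sum_{i<j}
\frac{\overline T_{j-i}(t(\pi_i),t(\pi_j))}{\pi_j}.
\]
In this paragraph $C$ may depend on $r$ and $K_1$. The summand equals
$\rho^{j-i}e^{\al t(\pi_i)+(1-\al)t(\pi_j)}/n$ times the minimum in the
definition of $\overline T$. Insert $t(\pi_i)\le y+K'+\e i$ and
\eqref{barrier} for $\pi_j$. The sum over $i$ converges, as $e^\e<\rho$. With
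$D=(1+y)k^{-3/2}$ we have the identity
\[
\rho^je^{\al y+(1-\al)\theta(k-j)}/n=\Big(\frac M{Dn}\Big)^{j/k}v^{-(1-j/k)}.
\]
So the terms with a given $j$ add up to at most
\[
C\min\big\{1,(1+y)(1+k-j)^2j^{-3/2}\big\}\,D^{-j/k}e^{\e j^*}
\Big(\frac Mn\Big)^{j/k}v^{-(1-j/k)}.
\]
Note that $k^{-3/2}\le D\le C$. If $j\ge k/2$, the minimum is at most
$CD(1+j^*)^2$. If $j<k/2$, then $D^{-j/k}\le e^{\e j}$ for large $n$. In both
cases the last display is at most $Ce^{2\e j^*}(M/n)^{j/k}v^{-(1-j/k)}$. Now
$(n/M)^{j/k}v^{1-j/k}$ is at least $\min(n/M,v)$, which tends to infinity. It
is also at least $(nv/M)^{j^*/k}\ge e^{3\e j^*}$, by Condition \ref{c3}.
Dominated convergence gives $\E[(\widetilde Z-Z)\one_\Omega]\to0$.

\emph{Second moment.} Two paths counted in $Z$ share their first $i$ edges,
for some $i\le k$, and are vertex-disjoint afterwards. This follows from
uniqueness. Their union is a tree, for which the expectation factorizes as in
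\eqref{pathq}.

Consider the pairs with $i<r$. There are at most $m^{2r}$ ways to choose which
outgoing edges the two paths use in their first $r$ steps. Summing over the
endpoint of such an edge gives at most $1+o(1)$, and each continuation gives
$h/h=1$. So these pairs contribute at most $(1+o(1))m^{2r}$ to
$\E[Z^2\one_\Omega]$.

If $i=r+j$ and $u=\pi_r$, the branching vertex has age at most
$t(u)+K+\e j$. By Proposition \ref{p2} \bb, the sum of $\varpi$ over the
second branch is at most $CM_u(1+j)^{5/2}(e^\e/\rho)^j$. The sum of this over
$j$ is at most $Ch(u)$. So these pairs contribute at most $Cm^r$, where $C$
does not depend on $r,K_1,\Lambda_0$ once $n$ is large.

By the Cauchy--Schwarz inequality,
\[
\liminf_{n\tv}\Prob(Z\ge1)\ge\frac{((1-\eta)m^r-1)^2}{m^{2r}+Cm^r}.
\]
As $m\ge2$, the right side is arbitrarily close to $1$ for small $\eta$ and
large $r$. With \eqref{ZB} this proves the lemma when $v\tv$.

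Finally, let $v$ be bounded, and let $v'\tv$ sufficiently slowly. Since
$G_{v'}$ is connected, $B_k$ contains the ball of radius $k-v'$ around $v'$.
This centre and radius satisfy Condition \ref{c3}, and
$M(k-v',t(v'))\ge e^{-Cv'}M$. So $e^{-Cv'}M/|B_k|$ is bounded in probability.
As $v'$ may grow arbitrarily slowly, so is $M/|B_k|$. \qed

\medskip
\textbf{Proof of Lemma \ref{l5}.}
Condition on $\Omega$. Let $\mu_i^n$ be $1/M$ times the counting measure of
the states of $L_{k-i}$. By Lemma \ref{l3} and $\al_\infty>g$, each $\mu_i^n$
is a tight sequence of random finite measures, and $1+\vol$ is uniformly
integrable with respect to it. Let $(\mu_i)_{i\ge0}$ be a subsequential limit
in distribution. In the rest of the proof $\al,\theta,\rho,z$ denote the
limiting values. The $\mu_i$ inherit the bound of Lemma \ref{l3}, divided by
$M$.

Since $M\tv$ and $M=o(n)$, Lemma \ref{l3} allows us to apply Proposition
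\ref{p1} {\aaa} with $U=L_{k-i-1}$. It gives
$\mu_i(\varphi)=\mu_{i+1}(\K\varphi)$ a.s., for all $i$ and all test
functions. Thus $\mu_i$ is carried by the types $\tO$ and $\tY$. Given the age
and the type $\sigma$, the weight has the law of $\xi^{(a_\sigma)}$. The ages
have densities $f_i^\tO,f_i^\tY$ satisfying
\begin{equation}\label{rec}
\begin{aligned}
f_i^\tO(t)&=\int_0^t\chi e^{-\chi(t-t')}
\big(mf^\tO_{i+1}+(m-1)f^\tY_{i+1}\big)(t')\,dt',\\
f_i^\tY(t)&=\int_t^\infty ge^{g(t'-t)}
\big((a+1)f^\tO_{i+1}+af^\tY_{i+1}\big)(t')\,dt'.
\end{aligned}
\end{equation}
We show that this determines them up to a common random factor.

Iterating \eqref{rec} we get, for every $l\ge2$,
\[
f_i^\tY(0)=\int T_l^\sigma(t,0)\,d\mu_{i+l},\qquad
f_{i+1}^\tY(0)=\int T_{l-1}^\sigma(t,0)\,d\mu_{i+l}.
\]
Fix $\e>0$. By \eqref{crude} at $\al\pm\eta$, for small $\eta$, both kernels
are at most $C\rho^le^{\al t}e^{-\eta|t-\theta l|/2}$ when
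$|t-\theta l|>\e l$. By the bound of Lemma \ref{l3}, the expected contribution
of these $t$ to either integral tends to $0$ as $l\tv$. For the other $t$,
Proposition \ref{p2} {\aaa} shows that the ratio of the kernels is
$z+O(\e)+o(1)$. Letting $l\tv$ and then $\e\to0$, we obtain
$f_{i+1}^\tY(0)=zf_i^\tY(0)$ a.s.

Differentiating \eqref{rec} gives
\begin{equation}\label{ode}
\begin{aligned}
(f_i^\tO)'&=-\chi f_i^\tO+\chi\big(mf^\tO_{i+1}+(m-1)f^\tY_{i+1}\big),\\
(f_i^\tY)'&=-gf_i^\tY-g\big((a+1)f^\tO_{i+1}+af^\tY_{i+1}\big),
\end{aligned}
\end{equation}
with $f_i^\tO(0)=0$ and $f_i^\tY(0)=z^if_0^\tY(0)$. If we substitute
$f_{i+1}=zf_i$, the system becomes two-dimensional, with matrix
\[
-\frac12\begin{pmatrix}1&0\\0&1\end{pmatrix}
+\begin{pmatrix}-(b-\kappa z)&\chi(m-1)z\\-g(a+1)z&b-\kappa z\end{pmatrix}.
\]
By \eqref{zeq}, the square of the second matrix is $s^2$ times the identity.
Hence $z^i(f^\tO,f^\tY)f_0^\tY(0)/C_\al$, with the functions \eqref{fdef},
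solves \eqref{ode} with the same initial values. Let $E(t)$ be the supremum
over $i$ of the distance between the two solutions at $t$. It is a.s.\ locally
bounded, by \eqref{rec} and because $\sum_i\int e^{gt}d\mu_i$ has finite mean.
By \eqref{ode}, $E(t)\le C\int_0^tE$. Gronwall's inequality gives $E=0$.

So each $\mu_i$ is a multiple of the probability measure with age densities
\eqref{fdef} and gamma weights. Apply Proposition \ref{p1} {\ccc} and let
$R\tv$. The gamma mixtures of the Poisson laws are the negative binomial laws
in \eqref{xdef}. Since the subsequence was arbitrary, we conclude that
\[
\big(X(L_{k-i})-x_d(\al)|L_{k-i}|\big)/M\to0
\]
in probability for each fixed $i$. By Lemma \ref{l3} we may sum this over
$i$. Lemma \ref{l4} lets us replace the denominator $M$ by $|B_k|$. \qed

\section{Examples}

\subsection{The Barab\'asi--Albert graph}

For $\delta=0$ the degree distribution of the whole graph is
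$2m(m+1)/(d(d+1)(d+2))$, and its size-biased version is
$(m+1)/((d+1)(d+2))$. By Theorem \ref{t2} \aaa, every diverging sublinear
breadth-first sample has limit law $m/(d(d+1))$. So size-biasing gives the
wrong law even at $\gamma=3$, where it gives the right exponent.

\subsection{A graph with finite variance}

Let $m=2$ and $\delta=6$, so that $\gamma=6$. For a random start $z=3/28$,
and
\[
f^\tO(t)=\frac{3t}{100}\,e^{-t/2},\qquad
f^\tY(t)=\frac{70+9t}{200}\,e^{-t/2}.
\]
Thus $x_2=26/147$, and $x_d$ is of order $d^{-7/2}\log d$. The size-biased
law has exponent $5$.

\subsection{Search from the first vertex}

Let $\gamma>3$, $v=1$ and $N=\lceil n^\lambda\rceil$ with $0<\lambda<1$. For
$\lambda<1/(\gamma-1)$ we see M\'ori's exponent $2$. Beyond this point the
exponent is given by \eqref{BMformula} with $\lambda(\al)=\lambda$. It
increases continuously from $2$ and stays below $(\gamma+1)/2$. So the same
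network shows different power laws as the crawl goes on.

\subsection{Recovering the exponent}

For a small sample, the correction of \cite{KMT} gives a vertex of degree $d$
a weight asymptotically proportional to $1/d$. Applied to the limit law of
Theorem \ref{t1}, it yields the exponent $\max\{3,(\gamma+3)/2\}$, which
equals $\gamma$ only at $\gamma=3$. The limit law nevertheless determines
$\gamma$. If $\gamma^*>2$, then $\gamma=2\gamma^*-1$. If $\gamma\le3$, then
$x_m=1/(m+\delta+1)$, so $N/X^*[n,m]-m-1$ is a consistent estimator of
$\delta$ from any starting vertex.

\section{Conclusions}

A breadth-first sample of a preferential attachment graph around a random
vertex has one limiting degree distribution throughout the range
$1\ll N\ll n$. The relation $\gamma^*=\al(\gamma-1)+1$ of Backhausz and
M\'ori persists in the presence of cycles and at growing radii, with $\al$ now
the decay rate of the ages in the sample.

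For $\gamma\le3$ the volume of the ball grows by an unbounded factor at each
step. Almost all sampled vertices are then young neighbours of very old ones,
which gives $\al=1/(\gamma-1)$ and the exponent $2$. For $\gamma>3$ the value
of $\al$ is set by the speed at which paths must travel from the age of the
starting vertex to the typical age. For a random start this speed is zero,
and the symmetry of $\rho$ about $1/2$ gives the exponent $(\gamma+1)/2$.

\end{document}
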